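# A local limit theorem in total variation for superpositions of point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poisson approximation of a superposition of point processes relies on the components being sparse, and in general it does not improve when more components are added. We determine, in total variation and on an arbitrary carrier space, the law of a superposition of $n$ components that need not be sparse. It is close to the law of an explicit birth process which depends only on the mean measure and the pair correlation. For locally dependent components with bounded conditional densities, the error tends to zero if and only if one additional random point is undetectable, and it has the optimal order $n^{-1/2}$ under second order smoothness. For independent and identically distributed components satisfying a second moment condition, the error tends to zero if and only if they are aperiodic. This extends Gnedenko's local limit theorem to point processes. We deduce the exact limit of the total variation error of Poisson approximation, and apply the results to thinned point processes and renewal processes.

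## 1. Introduction

Grigelionis [13] showed that a superposition of many independent sparse point processes is approximately Poisson. Error bounds came much later, through the form of Stein's method developed by Barbour and Brown [3]. Schuhmacher [22] treated weakly dependent components. Chen and Xia [7] used Palm theory to treat locally dependent ones, and obtained bounds in the Wasserstein metric $d_2$ that remain useful when the mean number of points is large.

Two questions remain. The total variation bounds of [7] grow linearly with the number $n$ of components, so they do not tell us the true error for large $n$. Moreover, for components of fixed size the Poisson process generally has the wrong covariance, and one would like to know what replaces it.

Cong, Xia and Zhang [8] took up the second question for independent and identically distributed (i.i.d.) components. They approximate the superposition in $d_2$ by a random number of i.i.d. points, assuming that the variance of the count is at least half its mean. Such a process has constant pair correlation, so in general it cannot be accurate in total variation. When the carrier space has $d$ points, total variation results are provided by local limit theory [20, Chapter VII], by Barbour, Luczak and Xia [4] and, under local dependence, by Barbour and Xia [5], whose rate is $n^{-1/2}\log n$. These bounds depend on $d$, and the discretized normal law used in them has no counterpart on a continuous space.

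In this paper we answer both questions on a general space. Theorem 2.1 compares a locally dependent superposition with a spatial Pólya process determined by its first two moment measures. It gives a necessary and sufficient condition for the error to vanish, and a rate. Corollary 2.4 shows that the likelihood ratio with respect to the Poisson process is then asymptotically that of a pair interaction, and that the error of Poisson approximation converges to the distance between two Gaussian measures. The price of total variation is a density assumption, which $d_2$ does not require and which cannot be omitted (Remark 2.5).

The closest results on continuous spaces that we know of concern components with a fixed number of points. These are the broken samples of Bai and Hsing [1] and Jiao, Wu and Xu [16], and the permutation mixtures of Han and Niles-Weed [14]. Those works estimate the second moment of a permanent, and Hilbert–Schmidt conditions already appear in [1, 16]. In our setting the limiting likelihood ratio may have infinite variance, and the method is different.

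We compare Palm distributions, as in [3, 7, 9, 23]. We interpolate by thinning, as in the Poisson–Föllmer process of Klartag and Lehec [17], which builds on [6]. Measuring smoothness by shifts is familiar from the lattice case [4, 21], and the expansion over successive neighborhoods follows Tikhomirov [24] and Barbour [2]. The main new step is Proposition 2.3, a bound in which the size of the carrier space does not appear.

Section 2 contains the main theorem. Thinned, i.i.d. and renewal components are treated in Sections 3, 4 and 5.

## 2. The main theorem

Let $\Gamma$ be a standard Borel space and $\mathcal H$ the space of finite configurations on $\Gamma$. Write $|\xi|=\xi(\Gamma)$ and $\xi(f)=\int f\,d\xi$. Points are counted with multiplicity. The variation norm is $\|\cdot\|$, and $d_{\rm TV}(P,P')=\frac12\|P-P'\|$.

Throughout, $\Xi=\Xi_1+\dots+\Xi_n$ has law $P$ and finite nonzero mean measure $\lambda=n\mu$, and $\|\cdot\|_2$ is the $L^2$ norm with respect to a power of $\mu$. We write the pair correlation function of $\Xi$ as $1+k(x,y)/n$. If $K$ is the operator on $L^2(\mu)$ with kernel $k$, this means that
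$$\operatorname{Var}\Xi(f)=n\langle f,(I+K)f\rangle .$$

Call a symmetric $k\in L^2(\mu^2)$ *admissible* if $I+K$ is positive and invertible, and put $\alpha=1\vee\|(I+K)^{-1}\|_{\rm op}$. Choose a version with $k(x,\cdot)\in L^2(\mu)$ for every $x$. For $0\le t\le1$, the operator $K_t=(I+tK)^{-1}K$ has kernel
$$k_t(x,y)=k(x,y)-t\langle k(x,\cdot),(I+tK)^{-1}k(y,\cdot)\rangle, \tag{2.1}$$
and $\|k_t\|_2\le\alpha\|k\|_2$. Define
$$\ell_t(x,\xi)=1+n^{-1}(\xi-t\lambda)\big(k_t(x,\cdot)\big).$$
Let $(X_t)_{0\le t\le1}$ be the pure birth process that starts from the empty configuration and has births in $dx$ at rate $(\ell_t(x,X_{t-})\vee\frac12)\lambda(dx)$. We call the law $\Pi=\Pi(n,\mu,k)$ of $X_1$ the *Pólya law*.

The process does not explode from any initial state. Indeed, by (2.1), $\sup_t|k_t|$ is square integrable and has square integrable sections. So the process is dominated by a branching process with immigration whose mean density solves a bounded linear equation in $L^2(\mu)$.

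If $k=0$, then $\Pi=\mathrm{Po}(\lambda)$. If $\Gamma$ is one point of mass one, the rate without the floor $\frac12$ is $(n+k|\xi|)/(1+tk)$. This is the classical Pólya process, which produces negative binomial and binomial laws.

We use the following conditions, with a constant $b\ge1$.

**[LD]** There is a graph on $\mathcal I=\{1,\dots,n\}$, with closed neighborhoods $A_i$ of size at most $b$, such that $(\Xi_i)_{i\in T}$ and $(\Xi_i)_{i\in U}$ are independent whenever $T$ and $U$ are disjoint and no edge joins them.

**[JB]** We have $b^{-1}\le\mu(\Gamma)\le b$. For each $i$, given $(\Xi_j)_{j\ne i}$, the process $\Xi_i$ has Janossy densities $j_m\le b^{m+1}$, $m\ge0$.

**[ND]** $I+K\ge b^{-1}I$.

Here a law $Q$ has the (symmetric) Janossy densities $j_m$ if
$$Q(F)=\sum_{m\ge0}\frac1{m!}\int F(\delta_{y_1}+\dots+\delta_{y_m})\,j_m(y)\,\mu^m(dy).$$
Condition [LD] is the usual dependency graph condition, and it implies [LD1] and [LD2] of [7]. Conditions [LD] and [JB] hold, for instance, for conditionally independent Poisson processes whose random intensities satisfy [LD] and lie between two positive constants. We shall see that [LD] and [JB] imply that $k$ exists and is bounded.

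Products of signed measures on $\mathcal H$ denote convolutions, which correspond to independent superposition. The measure $\varphi(\xi)\sigma(d\xi)$ is written $\varphi\cdot\sigma$. Let $[\xi]$ be the unit mass at $\xi$, let $1=[0]$, and put
$$\Delta_x=[\delta_x]-1,\qquad \Delta_\nu=\int\Delta_x\,\nu(dx),\qquad \tau_r(P)=\|P\Delta_\mu^r\| .$$
If $\mathcal U$ is an independent point with law $\mu/\mu(\Gamma)$, then
$$\tau_1(P)=2\mu(\Gamma)\,d_{\rm TV}\big(\mathcal L(\Xi+\delta_{\mathcal U}),\mathcal L(\Xi)\big),\qquad \tau_2(P)\le2\mu(\Gamma)\tau_1(P).$$

**Theorem 2.1.** *Under* [LD], [JB] *and* [ND], *there is a constant $C$, depending only on $b$, such that*
$$C^{-1}\tau_1(P)-Cn^{-1/2}\ \le\ d_{\rm TV}\big(P,\Pi(n,\mu,k)\big)\ \le\ C\big(n^{-1/2}+\tau_2(P)^{1/2}\big). \tag{2.2}$$
*In particular, as $n\to\infty$ with $b$ fixed, the distance tends to zero if and only if $d_{\rm TV}(\mathcal L(\Xi+\delta_{\mathcal U}),\mathcal L(\Xi))\to0$. It is $O(n^{-1/2})$ if $\tau_2(P)=O(n^{-1})$.*

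The proof needs some further notation. A measure with values in a separable Hilbert space $H$ and density $g$ with respect to a positive measure $m$ has variation $\int\|g\|_H\,dm$. We regard a family $(\sigma(x))_{x\in\Gamma}$ of signed measures as an $L^2(\mu)$-valued measure, and write $\|\sigma\|_*$ for its variation.

For $h\in L^2(\mu^r;H)$ and $L>0$, put
$$D_rh=\int h(y)\,\Delta_{y_1}\cdots\Delta_{y_r}\,\mu^r(dy),\qquad S_L=\mathrm{Po}(L\mu)=e^{L\Delta_\mu}.$$
By Mecke's formula, the density of $S_LD_rh$ with respect to $S_L$ is $L^{-r}$ times the $r$-fold Wiener–Itô integral of $h$. The isometry for these integrals [18, Chapter 12] gives
$$\|S_LD_rh\|\le\sqrt{r!}\,L^{-r/2}\|h\|_2 . \tag{2.3}$$
For $\xi=\delta_{y_1}+\dots+\delta_{y_m}$, expanding $\prod_l(1+\Delta_{y_l})$ gives the Taylor formula of order $r\ge1$,
$$[\xi]=\sum_{|E|<r}\prod_{l\in E}\Delta_{y_l}+\sum_{|E|=r}\prod_{l\in E}\Delta_{y_l}\prod_{l<\min E}[\delta_{y_l}],\qquad E\subset\{1,\dots,m\}. \tag{2.4}$$

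Let $\sigma$ be a finite signed measure such that the mean measure of $|\sigma|$ is at most a multiple of $\mu$. Define $\partial_x\sigma$ by
$$\iint g(x,\xi-\delta_x)\,\xi(dx)\,\sigma(d\xi)=\iint g(x,\xi)\,\partial_x\sigma(d\xi)\,\mu(dx).$$
Thus $n^{-1}\partial_xP$ is the reduced Palm distribution of $\Xi$ at $x$. The map $\partial_x$ obeys the product rule for convolution, and $\partial_xS_L=LS_L$. Put
$$J_1h(\xi)=(\xi-\lambda)(h),\qquad J_2h(\xi)=\sum\nolimits^{\ne}h(x,y)-(\xi\otimes\lambda+\lambda\otimes\xi-\lambda\otimes\lambda)(h),$$
where the sum is over ordered pairs of distinct points of $\xi$. Then
$$n^{-1}J_1h\cdot\sigma=\int h(y)\big(n^{-1}[\delta_y]\partial_y\sigma-\sigma\big)\mu(dy). \tag{2.5}$$
The quantity that controls the approximation is the *Palm defect*
$$\mathcal E\sigma(x)=n^{-1}\partial_x\sigma-\ell_1(x,\cdot)\cdot\sigma=n^{-1}\partial_x\sigma-\sigma-n^{-1}J_1k_1(x,\cdot)\cdot\sigma .$$

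**Lemma 2.2.** *Let $k$ be admissible and $F:\mathcal H\to[0,1]$ measurable. Put $u_t(\xi)=\mathbb E(F(X_1)\mid X_t=\xi)$ and $\nabla_xu_t(\xi)=u_t(\xi+\delta_x)-u_t(\xi)$. For all $\xi$ and $t<1$,*
$$\|\nabla u_t(\xi)\|_{L^2(\lambda)}\le(2(1-t))^{-1/2}+\alpha\|k\|_2 . \tag{2.6}$$
*Moreover, $\tau_1(\Pi)\le2(1+2\alpha\|k\|_2)(\mu(\Gamma)/n)^{1/2}$.*

*Proof.* Start $X$ from $\xi$ at time $t$. The bounded martingale $u_s(X_s)$ has terminal variance at most $\frac14$, and the birth rate is at least $\lambda/2$. Hence
$$\int_t^1\mathbb E\|\nabla u_s(X_s)\|_{L^2(\lambda)}^2\,ds\le\tfrac12 . \tag{2.7}$$

Next compare the births after time $t$ for the initial states $\xi$ and $\xi+\delta_x$. Given the same births so far, the two rate densities $a,a'$ at $(s,y)$ are at least $\frac12$ and differ by at most $|k_s(y,x)|/n$. By the likelihood formula for point processes [15], the relative entropy of the two laws is the expected integral of $a\log(a/a')-a+a'$ with respect to $ds\,\lambda(dy)$. The integrand is at most $(a-a')^2/a'$. So the relative entropy is at most $2e(x)^2/n$, where
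$$e(x)^2=\int_0^1\|k_s(\cdot,x)\|_2^2\,ds .$$
Pinsker's inequality and the Markov property now give
$$|\nabla_xu_t(\xi)-\mathbb E\nabla_xu_s(X_s)|\le e(x)/\sqrt n,\qquad t\le s\le1. \tag{2.8}$$
The right side has $L^2(\lambda)$ norm at most $\alpha\|k\|_2$. Averaging over $s\in(t,1)$ and using (2.7) proves (2.6).

Finally, (2.6) and (2.8) with $t=0$ and $s=1$ give $\|\mathbb E\nabla F(X_1)\|_{L^2(\lambda)}\le1+2\alpha\|k\|_2$. The last claim follows from the Cauchy–Schwarz inequality. ∎

Let $\mathcal T_t$ denote the action on measures of independent thinning with retention probability $t$.

**Proposition 2.3.** *If $k$ is admissible and $\sigma$ is a signed measure as above with total mass one, then*
$$\tfrac12\|\sigma-\Pi\|\le(1+\|K\|_{\rm op})(\sqrt2+\alpha\|k\|_2)\sqrt n\,\|\mathcal E\sigma\|_*+\phi(|\sigma|),$$
*where*
$$\phi(\rho)=\int_0^1\!\!\iint\big(\tfrac12-\ell_t(x,\eta)\big)_+\lambda(dx)\,\mathcal T_t\rho(d\eta)\,dt .$$

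*Proof.* Take $F$ and $u_t$ as in Lemma 2.2. Put $\sigma_t=\mathcal T_t\sigma$ and $B_t(x)=n^{-1}\mathcal T_t\partial_x\sigma$. The function $t\mapsto\sigma_t(u_t)$ goes from $\Pi(F)$ to $\sigma(F)$. Differentiating the thinning probabilities and using the backward equation for $u_t$, we obtain
$$\sigma(F)-\Pi(F)=\int_0^1\!\!\iint\nabla_xu_t(\eta)\big\{B_t(x;d\eta)-(\ell_t(x,\eta)\vee\tfrac12)\sigma_t(d\eta)\big\}\lambda(dx)\,dt. \tag{2.9}$$
Fubini's theorem applies because the total birth rate at any $\eta\le\xi$ is at most a constant plus $\xi(w)$, for a fixed $w\in L^1(\mu)$.

Separating retained and deleted points gives
$$\mathcal T_t(\xi(f)\cdot\sigma)=\eta(f)\cdot\sigma_t+(1-t)\int f(y)B_t(y)\,\lambda(dy).$$
Take $f=k_1(x,\cdot)$, and let operators act on the variable $x$. Since $K_1=(I-(1-t)K_1)K_t$,
$$\begin{aligned}\mathcal T_t\mathcal E\sigma&=(I-(1-t)K_1)(B_t-\sigma_t)-n^{-1}(\eta-t\lambda)(k_1(x,\cdot))\cdot\sigma_t\\&=(I-(1-t)K_1)(B_t-\ell_t\cdot\sigma_t).\end{aligned}$$
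The inverse of $I-(1-t)K_1$ is $(I+K)(I+tK)^{-1}$, whose norm is at most $1+\|K\|_{\rm op}$. Thinning does not increase variation, so
$$\|B_t-\ell_t\cdot\sigma_t\|_*\le(1+\|K\|_{\rm op})\|\mathcal E\sigma\|_* .$$
Because $|\nabla u_t|\le1$, replacing $\ell_t\vee\frac12$ by $\ell_t$ in (2.9) costs at most $\phi(|\sigma|)$. Now apply the Cauchy–Schwarz inequality in $x$ and integrate (2.6) over $t$. ∎

*Proof of Theorem 2.1.* Constants depend only on $b$. Consider a family of signed measures, indexed by a parameter $w$, of the form
$$\sigma(w)=\int[\eta(a)]\,D_rg(w,a,\cdot)\,m(da).$$
Here $m$ is a probability measure on an auxiliary space, $\eta$ maps that space into $\mathcal H$, neither depends on $w$, and $g$ is jointly measurable. We use three classes of families:

- $\mathcal C_r$ consists of the families of this form with $|g|\le C$.
- $\mathcal N$ consists of those with $r=0$ and $\sup_w\int g(w,a)^2\,m(da)\le C$.
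- $\mathcal P$ consists of the polynomials $\sum_{r\le C}D_rg_r(w,\cdot)$ with $|g_r|\le C$.

These classes are closed under bounded sums and under averages. Also
$$\mathcal C_r\mathcal C_s\subset\mathcal C_{r+s},\qquad\mathcal C_{r+1}\subset\mathcal C_r,\qquad\mathcal P\subset\mathcal C_0\subset\mathcal N .$$
For bounded $h$, integrating a parameter $y$ against $h\,\mu(dy)$ or $h[\delta_y]\mu(dy)$ preserves $\mathcal C_r$ and $\mathcal N$. Integrating against $h\Delta_y\mu(dy)$ takes $\mathcal C_r$ into $\mathcal C_{r+1}$. For families indexed by $x\in\Gamma$, the Cauchy–Schwarz inequality and (2.3) give
$$\|\mathcal N\|_*\le C,\qquad\|\mathcal C_8S_L\|_*\le CL^{-4}. \tag{2.10}$$

*Step 1: expansion of the Palm measures.* We show that there are $M_1,M_2\in\mathcal P$ such that
$$n^{-1}\partial_xP\in M_1(x)P+\mathcal C_8,\qquad n^{-2}\partial_x\partial_yP\in M_2(x,y)P+\mathcal C_8. \tag{2.11}$$

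Write $\Xi_U=\sum_{i\in U}\Xi_i$ and $Y_T=\prod_{i\in T}([\Xi_i]-1)$. Let $\mathbf i=(i_1,\dots,i_s)$ be a list of $s\le2$ indices, possibly equal, with underlying set $T_0$. For $T$ disjoint from $T_0$ and $U\supset T\cup T_0$, define $Z(\mathbf i,T,U)$, a family indexed by $\Gamma^s$, by
$$\int f\,Z(\mathbf i,T,U)\,d\mu^s=\mathbb E\sum f(x_1,\dots,x_s)\,[\Xi_{T_0}-\delta_{x_1}-\dots-\delta_{x_s}]\,Y_T\,[\Xi_{U^c}].$$
The sum is over distinct points $x_l$ of $\Xi_{i_l}$. Within this step, constants may also depend on the orders of expansion and the sizes of the local index sets, all of which will be bounded in terms of $b$.

Condition on the components outside $T\cup T_0$. By [JB] and the chain rule, the remaining components have joint Janossy densities at most $\prod_ib^{m_i+1}$. Applying (2.4) with $r=1$ to each factor of $Y_T$ therefore shows that
$$Z(\mathbf i,T,U)\in\mathcal C_{|T|}.$$
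When $U=\mathcal I$, we may instead apply (2.4) of any order $r$ to all the factors. The terms containing a remainder lie in $\mathcal C_r$, and the kernels of the other terms are bounded correlation functions. Hence
$$Z(\mathbf i,T,\mathcal I)\in\mathcal P+\mathcal C_r .$$

We prove by induction on $q$ that $Z(\mathbf i,T,U)\in\mathcal PP+\mathcal C_{|T|+q}$ whenever $|U|$ is bounded. The case $q=0$ has just been shown. Put $U'=U\cup\bigcup_{i\in T\cup T_0}A_i$. Expanding $[\Xi_{U'\setminus U}]$ and $[\Xi_{U'}]$, and using [LD], we have
$$Z(\mathbf i,T,U)=Z(\mathbf i,T,\mathcal I)\,\mathcal L(\Xi_{U'^c})+\sum_{\varnothing\ne T'\subset U'\setminus U}Z(\mathbf i,T\cup T',U'),$$
$$\mathcal L(\Xi_{U'^c})=P-\sum_{\varnothing\ne T'\subset U'}Z(\varnothing,T',U').$$
By the induction hypothesis, the sum in the first line lies in $\mathcal PP+\mathcal C_{|T|+q+1}$, and $\mathcal L(\Xi_{U'^c})\in\mathcal PP+\mathcal C_{q+1}$. Since $Z(\mathbf i,T,\mathcal I)$ lies both in $\mathcal C_{|T|}$ and in $\mathcal P+\mathcal C_{|T|+q+1}$, the induction is complete.

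Now (2.11) follows from
$$\partial_xP=\sum_iZ((i),\varnothing,\{i\}),\qquad\partial_x\partial_yP=\sum_{i,j}Z((i,j),\varnothing,\{i,j\}).$$
We may take $M_1$ and $M_2$ to have symmetric kernels and degree less than $8$.

*Step 2: the coefficients.* For $-1\le u\le0$, let $\hat\sigma(u)=\int\prod_{x\in\xi}(1+u(x))\,\sigma(d\xi)$. This transform is multiplicative and sends $\Delta_x$ to $u(x)$. In particular, $\hat\sigma(\varepsilon u)=O(\varepsilon^8)$ for $\sigma\in\mathcal C_8$.

Let $\kappa_j$ be the factorial cumulant densities of $\Xi$ with respect to $\mu^j$, so that $\kappa_1=n$ and $\kappa_2=nk$. For small $u$, differentiation of $\log\hat P$ gives
$$\frac{\widehat{\partial_xP}}{\hat P}=\psi_x:=\sum_{j\ge0}\frac{\langle\kappa_{j+1}(x,\cdot),u^{\otimes j}\rangle}{j!},\qquad\frac{\widehat{\partial_x\partial_yP}}{\hat P}=\psi_x\psi_y+\sum_{j\ge0}\frac{\langle\kappa_{j+2}(x,y,\cdot),u^{\otimes j}\rangle}{j!}.$$
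Comparing powers of $\varepsilon$ in (2.11), and polarizing, we find
$$M_1(x)=n^{-1}\sum_{j<8}D_j\kappa_{j+1}(x,\cdot)/j! .$$
Hence $|\kappa_j|\le Cn$ for $j\le8$. It follows that $|k|\le C$ and
$$M_1(x)\in1+D_1k(x,\cdot)+\mathcal C_2,\qquad M_2(x,y)\in M_1(x)M_1(y)+n^{-1}\mathcal C_0+\mathcal C_3. \tag{2.12}$$
So far [ND] has not been used. With it, (2.1) gives $|k_t|\le C$. Thus $(I+K)^{-1}=I-K_1$ is also bounded in the supremum norm.

*Step 3: smoothness up to a remainder of order eight.* Put
$$\tilde M(x)=[\delta_x]M_1(x)-1=\Delta_x+(M_1(x)-1)+\Delta_x(M_1(x)-1).$$
Let $h$ be bounded, possibly depending on a parameter. By (2.5), its analogue for $J_2$, (2.11) and (2.12),
$$n^{-1}J_1h\cdot P\in P\int h\tilde M\,d\mu+\mathcal C_8\subset PD_1((I+K)h)+\mathcal C_2P+\mathcal C_8, \tag{2.13}$$
$$\begin{aligned}n^{-2}J_2h\cdot P&\in P\iint h(x,y)\tilde M(x)\tilde M(y)\,\mu(dx)\mu(dy)+n^{-1}\mathcal C_0+\mathcal C_3P+\mathcal C_8\\&\subset PD_2((I+K)^{\otimes2}h)+n^{-1}\mathcal C_0+\mathcal C_3P+\mathcal C_8.\end{aligned} \tag{2.14}$$

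We also have
$$\mathbb E(J_1h(\Xi))^4+\mathbb E(J_2h(\Xi))^2\le Cn^2. \tag{2.15}$$
To see this, let $\lambda_i$ be the mean measure of $\Xi_i$, and write
$$J_2h(\Xi)=\sum_{i,j}\big((\Xi_i-\lambda_i)\otimes(\Xi_j-\lambda_j)\big)(h)-\int h(x,x)\,\Xi(dx).$$
The last term is at most $C|\Xi|$ in absolute value. In the fourfold sums that arise in (2.15), a term vanishes unless each of its four indices lies in the neighborhood of another. There are at most $Cn^2$ such terms, and each is bounded by [JB].

Thus the left sides of (2.13) and (2.14) lie in $n^{-1/2}\mathcal N$ and $n^{-1}\mathcal N$, respectively. Inverting $I+K$ in (2.14) gives
$$PD_2h\in n^{-1}\mathcal N+\mathcal C_3P+\mathcal C_8$$
for every bounded family $h$. Apply this to the first two variables of the kernel of a member of $\mathcal C_r$, and integrate over the other variables. For $2\le r<8$, the result is $\mathcal C_rP\subset n^{-1}\mathcal N+\mathcal C_{r+1}P+\mathcal C_8$. Iterating, and then using (2.13), we obtain
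$$\mathcal C_2P\subset n^{-1}\mathcal N+\mathcal C_8,\qquad P\Delta_\mu\in n^{-1/2}\mathcal N+\mathcal C_8 .$$

Since $(I+K)k_1(x,\cdot)=k(x,\cdot)$, the first order terms of $\mathcal EP$ cancel by (2.11)–(2.13). Hence $\mathcal EP\in\mathcal C_2P+\mathcal C_8$. Now (2.10) gives, for every $L>0$,
$$\|S_L\mathcal EP\|_*+\|PS_L\Delta_\mu^2\|\le C(n^{-1}+L^{-4}),\qquad\|PS_L\Delta_\mu\|\le C(n^{-1/2}+L^{-4}). \tag{2.16}$$

*Step 4: conclusion.* Take $L=n^{1/4}$ and
$$\sigma=P-P(1-S_L)^2=P(2S_L-S_{2L}).$$
From $1-S_s=-\Delta_\mu\int_0^sS_v\,dv$ we get $\frac d{ds}(1-S_s)^2=2\Delta_\mu^2S_s\int_0^sS_v\,dv$. Therefore
$$\|P-\sigma\|\le\int_0^L2s\min\{\tau_2(P),C(n^{-1}+s^{-4})\}\,ds\le C\big(n^{-1/2}+\tau_2(P)^{1/2}\big).$$
The product rule and (2.5) give
$$\mathcal E\sigma(x)=(2S_L-S_{2L})\mathcal EP(x)+\frac{2L}nPS_L(1-S_L)\Big(1-\int k_1(x,y)[\delta_y]\,\mu(dy)\Big).$$
By (2.16), $\|\mathcal E\sigma\|_*\le Cn^{-1}+CL^2n^{-3/2}\le Cn^{-1}$.

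Next, $|\sigma|\le2PS_L+PS_{2L}$ and $(\frac12-\ell_t)_+\le8(\ell_t-1)^4$. The fourth moment bound in (2.15) holds uniformly for the thinned components, and the added Poisson points contribute at most $CL^4$ to it. So $\phi(|\sigma|)\le C/n$. Proposition 2.3 now gives $\|\sigma-\Pi\|\le Cn^{-1/2}$, which proves the upper bound in (2.2).

The lower bound follows from Lemma 2.2 and the inequality $\tau_1(P)\le\tau_1(\Pi)+4\mu(\Gamma)d_{\rm TV}(P,\Pi)$. ∎

We turn to the error of Poisson approximation. Let $k$ be admissible, let $\gamma_l$ be the eigenvalues of $K$, and let $G_l$ be independent standard normal variables. Since $\sum\gamma_l^2<\infty$, the laws $\bigotimes_lN(0,1+\gamma_l)$ and $\bigotimes_lN(0,1)$ are equivalent. Their likelihood ratio and total variation distance are
$$\Lambda=\prod_l(1+\gamma_l)^{-1/2}\exp\Big\{\frac{\gamma_lG_l^2}{2(1+\gamma_l)}\Big\},\qquad\mathfrak d(k)=\mathbb E(1-\Lambda)_+ .$$
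Devroye, Mehrabian and Reddad [11, Theorem 1.1] proved that
$$\tfrac1{100}(1\wedge\|k\|_2)\le\mathfrak d(k)\le\tfrac32(1\wedge\|k\|_2) \tag{2.17}$$
when there are finitely many eigenvalues. The general case follows by martingale convergence.

**Corollary 2.4.** *Fix $\mu$, and let $k^{(n)}\to k$ in $L^2(\mu^2)$, with $k$ admissible. Suppose that $P_n\ll\mathrm{Po}(n\mu)$ and $d_{\rm TV}(P_n,\Pi(n,\mu,k^{(n)}))\to0$, as is the case in Theorem 2.1 when $\tau_1(P_n)\to0$. Then, under $\mathrm{Po}(n\mu)$,*
$$\log\frac{dP_n}{d\mathrm{Po}(n\mu)}=\frac{J_2k_1}{2n}-\frac12\sum_l\Big(\log(1+\gamma_l)-\frac{\gamma_l}{1+\gamma_l}\Big)+o_{\mathbb P}(1), \tag{2.18}$$
*and $d_{\rm TV}(P_n,\mathrm{Po}(n\mu))\to\mathfrak d(k)$.*

*Proof.* Let $\Lambda_n$ be the exponential of the main terms in (2.18). By finite rank approximation of $k_1$ and the central limit theorem, $\Lambda_n\to\Lambda>0$ in law. It therefore suffices to show that the density of $\Pi(n,\mu,k^{(n)})$ differs from $\Lambda_n$ by $o_{\mathbb P}(1)$.

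Let $N$ be a Poisson process on $[0,1]\times\Gamma$ with intensity $dt\,\lambda(dx)$, and let $\tilde N$ be its compensated version. Put $N_t=N([0,t]\times\cdot)$, $a=\ell_t(x,N_{t-})-1$ and $\bar a=a\vee(-\frac12)$. By [15], the law of the births of $X$ has density
$$\rho_n=\exp\Big\{\int\log(1+\bar a)\,dN-\int\bar a\,dt\,d\lambda\Big\}$$
with respect to the law of $N$.

We claim that $\mathbb E\int a^2\,dt\,d\lambda$ is bounded and that $\mathbb E\int a^21_{\{|a|>\varepsilon\}}\,dt\,d\lambda\to0$ for each $\varepsilon>0$. If $k^{(n)}=k$, then $\sqrt n\,a(t,x)$ is a normalized i.i.d. sum with variance $t\|k_t(x,\cdot)\|_2^2$. Its square is uniformly integrable, and the claim follows by dominated convergence. Replacing $k$ by $k^{(n)}$ changes $a$ by $o(1)$ in $L^2(\mathbb P\otimes dt\otimes\lambda)$, so the claim holds in general.

Consequently $\int|\bar a-a|\,dt\,d\lambda=o_{\mathbb P}(1)$, and with probability tending to one $|a|\le\varepsilon$ at all points of $N$. Also, $\int a^21_{\{|a|\le\varepsilon\}}\,d\tilde N$ has variance $O(\varepsilon^2)$. Expanding the logarithm gives
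$$\log\rho_n=\int a\,d\tilde N-\frac12\int a^2\,dt\,d\lambda+o_{\mathbb P}(1),$$
and in these two integrals we may take $k^{(n)}=k$.

Let $I_2$ be the double Wiener–Itô integral for $N$, in the variables $(s,x)$ and $(t,y)$. The first integral equals $I_2(k_{s\vee t})/(2n)$. For the second, use $\tilde N(f)^2=I_2(f\otimes f)+N(f^2)$ and $dK_t/dt=-K_t^2$ to obtain
$$\int a^2\,dt\,d\lambda=\frac1nI_2(k_{s\vee t}-k_1)+\frac1n\int_0^1\!\!\int\|k_t(\cdot,y)\|_2^2\,N_t(dy)\,dt .$$
By the law of large numbers, the last term converges to
$$\int_0^1t\|k_t\|_2^2\,dt=\sum_l\Big(\log(1+\gamma_l)-\frac{\gamma_l}{1+\gamma_l}\Big).$$
Since $I_2(k_1)=J_2k_1(N_1)$, we conclude that $\rho_n-\Lambda_n(N_1)=o_{\mathbb P}(1)$.

As $\mathbb E\rho_n=1=\mathbb E\Lambda$, the variables $\rho_n$ are uniformly integrable. Hence, for every $M$,
$$\limsup_n\mathbb E|\rho_n-\Lambda_n(N_1)\wedge M|\le\mathbb E(\Lambda-M)_+ .$$
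The same bound holds with $\rho_n$ replaced by $\mathbb E(\rho_n\mid N_1)$, which is the density of the Pólya law. Let $M\to\infty$. ∎

**Remark 2.5.** No approximating law that depends only on $(n,\mu,k)$ can improve the order $n^{-1/2}$. Take two bounded aperiodic laws on $\mathbb Z_+$ with the same first two moments and different third moments. The characteristic functions of their $n$-fold convolutions differ by order $n^{-1/2}$ at the argument $n^{-1/2}$.

Some assumption on higher order densities is also necessary. On the circle $\mathbb R/\mathbb Z$, let each of $n$ independent components be empty, $\delta_{\mathcal U}$ or $\delta_{\mathcal U}+\delta_{\mathcal V}+\delta_{\mathcal U+\mathcal V}$ with equal probabilities, where $\mathcal U$ and $\mathcal V$ are independent and uniform. Then $k$ is constant, [ND] holds and $\tau_1(P)\to0$. But with high probability $\Xi$ contains a triple $x,y,x+y$, and this event has probability zero under $\Pi$.

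## 3. Superposition of thinned dependent point processes

Retain each point of $\Xi$ independently with probability $p$, and call the result $\Xi^p$. Chen and Xia [7, Theorem 3.1] bounded its distance from the Poisson process, by a quantity that in total variation grows linearly with $n$. For every fixed $p<1$, thinning supplies all the smoothness that Theorem 2.1 requires.

**Theorem 3.1.** *Under* [LD] *and* [JB], *for $0<p<1$,*
$$d_{\rm TV}\big(\mathcal L(\Xi^p),\Pi(n,p\mu,k)\big)\le C(b,p)\,n^{-1/2}.$$
*If $\mu$ is fixed and the kernels converge to $k$ in $L^2(\mu^2)$, then $d_{\rm TV}(\mathcal L(\Xi^p),\mathrm{Po}(p\lambda))\to\mathfrak d(pk)$. This limit lies between $\frac1{100}(1\wedge p\|k\|_2)$ and $\frac32(1\wedge p\|k\|_2)$.*

*Proof.* Constants now depend on $b$ and $p$. The thinned components satisfy [LD]. They also satisfy [JB] with respect to $p\mu$, because [JB] amounts to domination by a multiple of $\mathrm{Po}(b\mu)$. The kernel $k$ is unchanged, and its operator on $L^2(p\mu)$ is $pK$. Since $I+pK\ge(1-p)I$, [ND] holds. By Theorem 2.1 and Corollary 2.4, it remains to show that $P'=\mathcal L(\Xi^p)$ satisfies
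$$\Big\|\sum_{i,j}\Delta_{\lambda_i}\Delta_{\lambda_j}P'\Big\|\le Cn. \tag{3.1}$$
The pairs with $A_i\cap A_j\ne\varnothing$ contribute at most $Cn$, so we consider only the other pairs.

Let $R_U=\mathcal T_p[\Xi_U]$, and put
$$Z_i=\Delta_{\lambda_i}(R_{A_i}-1)+\Delta_{\Xi_i}=\Delta_{\lambda_i}R_{A_i}+(\Delta_{\Xi_i}-\Delta_{\lambda_i}).$$
The last bracket has mean zero and is independent of the components outside $A_i$. Hence, when $A_i\cap A_j=\varnothing$,
$$\Delta_{\lambda_i}\Delta_{\lambda_j}P'=\mathbb E\big(Z_iZ_jR_{(A_i\cup A_j)^c}\big).$$

Let $N_i=|\Xi_{A_i}|$. Among the points of $\Xi_{A_i}$, let $E_i$ be the event that none is retained, and $E_{i,x}$ the event that only $x$ is retained. Define
$$z_{i,1}=1-\frac{1_{E_i}}{(1-p)^{N_i}},\qquad z_{i,0}=\sum_{x\in\Xi_i}\Big(\frac{1_{E_{i,x}}}{p(1-p)^{N_i-1}}-\frac{1_{E_i}}{(1-p)^{N_i}}\Big).$$
Weighting the thinning of $\Xi_{A_i}$ by $z_{i,1}$ produces $R_{A_i}-1$, and weighting it by $z_{i,0}$ produces $\Delta_{\Xi_i}$. Therefore
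$$\Delta_{\lambda_i}\Delta_{\lambda_j}P'=\sum_{s,t\in\{0,1\}}\Delta_{\lambda_i}^s\Delta_{\lambda_j}^t\,\mathbb E\big(z_{i,s}z_{j,t}[\Xi^p]\big).$$
Since $d\lambda_i/d\mu\le C$, the sum of these measures has norm at most
$$C\sup\mathbb E\Big|\sum_{i,j}a_{ij}z_{i,s}z_{j,t}\Big|,$$
where the supremum is over $s$, $t$ and constants $|a_{ij}|\le1$.

Given all the components, $z_{i,s}$ is centered and depends only on the thinning of $\Xi_{A_i}$. It is bounded by $C^{N_i+1}$, so it has a bounded fourth moment by [JB]. In the second moment of the last sum, a term vanishes unless each of its four neighborhoods meets another. At most $Cn^2$ terms remain, and (3.1) follows. ∎

## 4. Superposition of i.i.d. point processes

Let the components be i.i.d., with a fixed law $Q$ and mean measure $\mu$. Then $P=Q^n$, and $k+1$ is the density of the second factorial moment measure of $\Xi_1$. In this case both [JB] and the smoothness condition can be replaced by weaker conditions on $Q$.

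Call $Q$ *aperiodic* if every measurable $\chi:\Gamma\to\{z\in\mathbb C:|z|=1\}$ for which $\prod_{x\in\Xi_1}\chi(x)$ is almost surely constant equals $1$ $\mu$-almost everywhere. If $Q$ has Janossy densities $j_m$, put
$$\beta_r=\sum_{m\ge0}\frac1{m!}\int\|j_{r+m}(\cdot,z)\|_{L^2(\mu^r)}\,\mu^m(dz).$$
With $L^1$ in place of $L^2$, this would be the $r$th factorial moment of $|\Xi_1|$. If $\beta_2<\infty$, then $k\in L^2(\mu^2)$ by Minkowski's inequality. Also $\beta_1\le\mu(\Gamma)^{1/2}(1+\beta_2)$, because $j_1\le1$.

When $\Gamma$ is one point, $\beta_2<\infty$ and aperiodicity mean finite variance and span one, the hypotheses of Gnedenko's theorem [12].

**Theorem 4.1.**

(a) *Suppose that $\beta_2<\infty$. If $Q$ is aperiodic, then $k$ is admissible and*
$$d_{\rm TV}(Q^n,\Pi(n,\mu,k))\to0,\qquad d_{\rm TV}(Q^n,\mathrm{Po}(n\mu))\to\mathfrak d(k),$$
*and (2.18) holds. If $Q$ is not aperiodic, then $\liminf_nd_{\rm TV}(Q^n,\Pi(n,\mu,k'))>0$ for every admissible $k'$.*

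(b) *If $Q$ is aperiodic, $\beta_2+\beta_3<\infty$ and $\sup_x\|k(x,\cdot)\|_2<\infty$, then*
$$d_{\rm TV}(Q^n,\Pi(n,\mu,k))=O(n^{-1/2}).$$

(c) *If $\mathbb E|\Xi_1|^2<\infty$ but the second factorial moment measure has no density in $L^2(\mu^2)$, then $d_{\rm TV}(Q^n,\mathrm{Po}(n\mu))\to1$.*

The first lemma uses the harmonic function method familiar from the Choquet–Deny theorem and the zero–two law [10].

**Lemma 4.2.** *If $Q$ has Janossy densities, then $\tau_1(Q^n)\to0$ if and only if $Q$ is aperiodic.*

*Proof.* Suppose that $\prod_{x\in\Xi_1}\chi(x)$ is constant. Testing $Q^n\Delta_\mu$ against $\xi\mapsto\prod_{x\in\xi}\chi(x)$ gives $\tau_1(Q^n)\ge\int(1-\operatorname{Re}\chi)\,d\mu$. This proves necessity.

Now let $Q$ be aperiodic. The sequence $\tau_1(Q^n)$ decreases to a limit $\tau$. Choose $|F_n|\le1$ with $(Q^n\Delta_\mu)(F_n)=\tau_1(Q^n)$. Along a subsequence, for every $m$, the functions
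$$\eta\mapsto\int F_n(\eta+\xi)\,Q^{n-m}(d\xi)$$
converge weak* in $L^\infty(S_1)$ to a limit $h_m$. Then $\tau=\Delta_\mu(h_0)$.

For bounded $g$ on $\mathcal H$, symmetry gives
$$\|(g\cdot Q)Q^{n-1}-Q(g)Q^n\|\le\mathbb E\Big|n^{-1}\sum_ig(\Xi_i)-Q(g)\Big|\to0 .$$
It follows that $(\sigma(g\cdot Q))(h_{m+1})=Q(g)\sigma(h_m)$ for all finite $\sigma\ll S_1$. In other words,
$$h_{m+1}(\eta+\xi)=h_m(\eta)\qquad\text{for }S_1\otimes Q\text{-almost all }(\eta,\xi). \tag{4.1}$$

Put $q=dQ/dS_1$ and $\Gamma_\zeta=\{x:q(\zeta+\delta_x)>0\}$. For almost all $(\eta,\zeta,x,y)$ with $x,y\in\Gamma_\zeta$, two applications of (4.1) give
$$h_m(\eta+\delta_x)=h_{m+1}(\eta+\zeta+\delta_x+\delta_y)=h_m(\eta+\delta_y).$$
So the measurable map $v(x)=(h_m(\cdot+\delta_x))_m\in L^1(S_1)^{\mathbb N}$ is essentially constant on $\Gamma_\zeta$, for almost all $\zeta$.

The set of $x$ for which $v(x)$ is not an atom of $\mu\circ v^{-1}$ therefore meets almost every $\Gamma_\zeta$ in a null set. By Mecke's formula, $\int q(\zeta+\delta_x)\,S_1(d\zeta)=1$ for almost all $x$, so this set is null. Thus, up to a null set, $\Gamma$ is a countable union of cells of positive measure on which $v$ is constant. Moving one point at a time, we see that $h_m$ agrees almost everywhere with a function $\bar h_m$ of the vector of cell counts.

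Let $\bar Q$ be the law of this vector under $Q$, on the free abelian group with basis $(e_j)$. The differences of points in the support of $\bar Q$ generate this group. Otherwise some nontrivial character would be constant on the support, contrary to aperiodicity.

Hence, for each $j$, some power of $\bar Q$ charges two points that differ by $e_j$. The usual coupling of random walks [19] then gives $\|\bar Q^m([e_j]-1)\|\to0$. By (4.1),
$$\bar h_0(e_j)-\bar h_0(0)=\big(\bar Q^m([e_j]-1)\big)(\bar h_m)\to0 .$$
So $\tau=\Delta_\mu(h_0)=0$. ∎

For a probability measure $R$ on $\mathcal H$, let $\omega_r(R)$ be the supremum of $\|RD_rh\|$ over all Hilbert space valued $h$ with $\|h\|_2\le1$. This quantity does not increase when $R$ is convolved with another law, and
$$\omega_2(RR')\le\omega_1(R)\,\omega_1(R'). \tag{4.2}$$
To see (4.2), regard $h$ as a function of its first variable with values in $L^2(\mu;H)$. Then $RD_1h=\int[\eta]g(\eta)\,m(d\eta)$ with $\int\|g\|_2\,dm\le\omega_1(R)\|h\|_2$, and $RR'D_2h=\int[\eta]R'D_1g(\eta)\,m(d\eta)$.

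Define
$$V(x)=\partial_xQ-Q-D_1k(x,\cdot),\qquad W(h)=\int h(y)\Delta_y(\partial_yQ-1)\,\mu(dy).$$

**Lemma 4.3.** *Suppose that $\beta_2<\infty$. For each $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $R$ and all Hilbert space valued $h$ with $\|h\|_2\le1$,*
$$\|RV\|_*+\|RW(h)\|\le\varepsilon\,\omega_1(R)+C_\varepsilon\,\omega_2(R).$$
*Moreover, $\|RW(h)\|\le\beta_2\,\omega_2(R)\sup_y\|h(y)\|_H$ for all $h$. If $\beta_3<\infty$, then $\|RV\|_*\le C\omega_2(R)$.*

*Proof.* The measure $\partial_xQ$ has Janossy densities $j_{m+1}(x,\cdot)$, total mass one and mean density $1+k(x,\cdot)$. Integrate (2.4) against it. The remainder of order $r$ has the form
$$\int[\eta]\,D_rg(x,\eta,\cdot)\,m(d\eta),\qquad\int\|g(\cdot,\eta,\cdot)\|_2\,m(d\eta)\le\beta_{r+1}/r! .$$
The remainder for $Q$ has the same form without the variable $x$, and with the bound $\beta_r/r!$. Now $V$ is the difference of the two remainders of order two, and $\partial_yQ-1$ is the remainder of order one. This proves the last two claims.

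For the first claim, write $Q=Q'+Q''$, where $Q'$ has densities $j_m1_{\{j_m\le M,\,m\le M\}}$. The remainders are linear in the measure. Those of $Q'$ have bounded kernels, so they contribute at most $C_M\omega_2(R)$.

For $Q''$, the quantities $\beta_1$ and $\beta_2$ tend to zero as $M\to\infty$. A remainder of order two is the remainder of order one minus the linear term, and the kernel of the linear term obeys the same norm bound. So $Q''$ contributes $o(1)\omega_1(R)$ to $\|RV\|_*$. In $W(h)$ we use $\|\Delta_y\|\le2$ and the Cauchy–Schwarz inequality in $y$. This bounds the contribution of $Q''$ by $2\beta_2(Q'')\omega_1(R)$. ∎

*Proof of Theorem 4.1.* Constants depend on $Q$. The last statement of (a) follows from Lemmas 2.2 and 4.2. So let $Q$ be aperiodic.

The operator $K$ is compact and $I+K\ge0$. If $(I+K)f=0$, then $\Xi_1(f)$ is constant. Aperiodicity then gives $e^{isf}=1$ almost everywhere for each $s$, so $f=0$. Hence $k$ is admissible.

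Put $R=Q^{n-1}$, so that $n^{-1}\partial_xP=R\,\partial_xQ$. By (2.5),
$$n^{-1}J_1h\cdot P=R\Big\{D_1((I+K)h)+W(h)+\int hV\,d\mu\Big\}. \tag{4.3}$$
Taking $h=k_1(x,\cdot)$ gives
$$\mathcal EP(x)=R\big\{((I-K_1)V)(x)-W(k_1(x,\cdot))\big\}. \tag{4.4}$$

Let $w_n=\omega_1(Q^n)$. By (2.3), for every $L>0$,
$$w_n\le L^{-1/2}+2\mu(\Gamma)^{1/2}\|Q^n(1-S_L)\|\le L^{-1/2}+CL\tau_1(Q^n).$$
So $w_n\to0$, by Lemma 4.2.

The left side of (4.3) has norm at most $Cn^{-1/2}\|h\|_2$. Invert $I+K$ and apply Lemma 4.3 with $\varepsilon=1/(2\alpha)$. Together with (4.2), this gives
$$w_n\le Cn^{-1/2}+Cw_{\lfloor n/2\rfloor}^2 .$$
For large $n$ the last term is at most $w_{\lfloor n/2\rfloor}/2$. Induction and (4.2) then yield
$$\omega_1(Q^n)=O(n^{-1/2}),\qquad\omega_2(Q^n)=O(n^{-1}).$$
By (4.4) and Lemma 4.3, $\sqrt n\|\mathcal EP\|_*\le C(\varepsilon+C_\varepsilon n^{-1/2})$ for every $\varepsilon$. So this quantity tends to zero. Under the assumptions of (b) we have $\sup_y\|k_1(\cdot,y)\|_2<\infty$, and the last two claims of Lemma 4.3 show that it is $O(n^{-1/2})$.

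It remains to bound $\phi(P)$. Under $\mathcal T_tP$, the variable $Y=\ell_t(x,\cdot)-1$ is the average of $n$ centered i.i.d. variables with variance at most $C\|k_t(x,\cdot)\|_2^2$. The variables $nY^2$ are uniformly integrable, and $(\frac12-\ell_t)_+\le2Y^21_{\{|Y|>1/2\}}$. By dominated convergence, $\phi(P)\to0$. Part (a) now follows from Proposition 2.3 and Corollary 2.4.

In case (b), the bound $k\ge-1$ and (2.1) allow us to write $k_t(x,\cdot)=g-c$, with $c$ constant, $g\ge0$ and $c+\|g\|_2\le C$. Split $Y=Y'+Y''$ accordingly. The summands of $Y'$ are nonnegative before centering and have bounded second moments. The inequality $e^{-z}\le1-z+z^2/2$ for $z\ge0$ therefore gives
$$\mathbb P(Y'<-s)\le e^{-ns^2/C}.$$
Since $\mathbb E|\Xi_1|^3<\infty$, we also have $\mathbb E|Y''|^3\le Cn^{-3/2}$. As $(\frac12-\ell_t)_+\le4Y_-^3$, it follows that $\phi(P)\le Cn^{-1/2}$. This proves (b).

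For (c) we use finite partitions, as is done in [16] for broken samples. Take a refining sequence of partitions that generates the Borel sets. Let $\bar k_m+1$ be the density of the second factorial moment measure on the product cells of the $m$th partition. These densities form a martingale. If it were bounded in $L^2$, its limit would be a square integrable density. So $\|\bar k_m\|_2\to\infty$.

For fixed $m$, the normalized cell counts converge to $N(0,I+\bar K_m)$ under $Q^n$, and to $N(0,I)$ under $\mathrm{Po}(n\mu)$. The Hellinger affinity of these two laws is
$$\prod_\gamma\Big(\frac{2\sqrt{1+\gamma}}{2+\gamma}\Big)^{1/2},$$
where the product is over the eigenvalues of $\bar K_m$. It tends to zero as $m\to\infty$, because $\sum\gamma^2\to\infty$. Total variation distance is lower semicontinuous under weak convergence, and (c) follows. ∎

## 5. Superposition of renewal processes

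Let $\Xi_1,\dots,\Xi_n$ be independent stationary renewal processes, observed on a fixed interval $[0,T]$. Assume that their common inter-arrival law $F$ on $(0,\infty)$ is nondegenerate and has finite mean $1/\nu$. Then $\mu(dx)=\nu\,dx$.

**Theorem 5.1.** *Suppose that $F$ has a square integrable density $f$ on $[0,T]$. Let $u=\sum_{j\ge1}f^{*j}$ be the renewal density, and put $k(x,y)=u(|x-y|)/\nu-1$. Then*
$$d_{\rm TV}\big(\mathcal L(\Xi),\Pi(n,\mu,k)\big)\le C(F,T)\,n^{-1/2},\qquad d_{\rm TV}\big(\mathcal L(\Xi),\mathrm{Po}(n\mu)\big)\to\mathfrak d(k).$$
*The limit satisfies (2.17) with*
$$\|k\|_2^2=2\int_0^T(T-s)(u(s)-\nu)^2\,ds .$$
*If instead $F$ has no square integrable density on $[0,T']$ for some $T'<T$, then $d_{\rm TV}(\mathcal L(\Xi),\mathrm{Po}(n\mu))\to1$.*

*Proof.* We verify the assumptions of Theorem 4.1(b). For $x_1<\dots<x_m$,
$$j_m(x)\le\nu^{1-m}\prod_{l<m}f(x_{l+1}-x_l).$$
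Hence $\|j_m\|_2^2\le m!\,C^m$. By the Cauchy–Schwarz inequality,
$$\beta_r\le\sum_{m\ge0}\frac{(\nu T)^{m/2}}{m!}\|j_{m+r}\|_2<\infty\qquad\text{for every }r.$$
On $[0,T]$, the function $u$ is the convolution of $f$ with the finite measure $\sum_{j\ge0}F^{*j}$. So $u\in L^2[0,T]$, and $\sup_x\|k(x,\cdot)\|_2<\infty$.

To prove aperiodicity, suppose that $\prod_{x\in\Xi_1}\chi(x)$ is constant, and extend $\chi$ by $1$ outside $[0,T]$. Let $(s_j)_{j\in\mathbb Z}$ be a two-sided random walk with $s_0=0$ and step law $F$. By Campbell's formula, for almost every $x\in\mathbb R$, the product $\prod_j\chi(x+s_j)$ almost surely equals the same constant.

Interchanging the first two steps $\zeta_1,\zeta_2$ preserves the law of the walk and changes only $s_1$. Therefore $\chi(x+\zeta_1)=\chi(x+\zeta_2)$ almost surely, for almost every $x$. Since $F$ is nondegenerate, $\chi$ has a nonzero period, up to null sets. As $\chi=1$ outside $[0,T]$, it equals $1$ almost everywhere.

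For the last statement, the second factorial moment measure on $\{x<y\}$ is
$$\nu\,dx\sum_{j\ge1}F^{*j}(dy-x).$$
If it had a square integrable density, then so would $F$ on $[0,T']$. Hence Theorem 4.1(c) applies. ∎

**Remark 5.2.** The renewal bound of [7, Theorem 4.2] is in $d_2$, and it is informative when $T$ is short compared with an inter-arrival time. The renewal result of [8] is also in $d_2$. It allows singular laws, but it has no rate and it requires conditions on the support of $F$ and on the variance of the count. Theorem 5.1 holds in total variation for every $T$, and square integrability is the dividing line between approximation at rate $n^{-1/2}$ and asymptotic singularity with respect to the Poisson process. Its constant depends on $T$, and we make no claim about intervals that grow with $n$.
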